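\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
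\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\bfseries Volumes of Arbitrary Hyperbolic Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the volume of any hyperbolic or spherical simplex as an $r$-fold integral of a product of normal distribution functions, where $r$ is the rank of its Gram matrix after subtracting a diagonal matrix. Ideal and truncated vertices are allowed. A single integral suffices for every orthocentric simplex. For general simplices, we prove that a formula built from such single integrals with algebraic parameters must have exponentially many terms.
\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

We identify the hyperbolic space of curvature $-1$ with the open unit ball $\BB^d\subseteq\R^d$ by means of the Klein model. Hyperbolic simplices are then Euclidean simplices contained in the closed ball, and volume is given by
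\[
\Vol_d(E)=\int_E\frac{\dd y}{(1-\|y\|^2)^{(d+1)/2}}.
\]
A vertex on the unit sphere is called \emph{ideal}. One may also admit \emph{hyperideal} vertices, which lie outside the ball. Cutting them off along their polar hyperplanes produces a \emph{truncated simplex}. Truncated simplices are the building blocks of hyperbolic manifolds with geodesic boundary~\cite{Miy}.

In arbitrary dimension, Aomoto~\cite{Aom} represented the volume of a simplex by iterated integrals, and Rudenko~\cite{Rud} expressed the volumes of orthoschemes through multiple polylogarithms. A much shorter formula was found by Kabluchko and Schange~\cite[Theorem~3.6]{KS1} for a special class of simplices. It consists of one integral of a product of $d+1$ values of the entire function
\[
\Phi(z)=\frac12+\frac1{\sqrt{2\pi}}\int_0^z\eee^{-x^2/2}\,\dd x .
\]
It applies to \emph{acute orthocentric} simplices, whose altitudes meet at an interior point, provided that no vertex is hyperideal. The same authors later obtained volume formulas for boxes in all dimensions, and for rectangular simplices and crosspolytopes in even dimensions~\cite{KS3}. Angles of Euclidean orthocentric simplices are computed in~\cite{KS2}, and solid angles of cones whose Gram matrices are certain rank-two perturbations of the identity in~\cite{Sch}.

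Ushijima~\cite{Ush} showed that the volume of a truncated tetrahedron is the real part of a complex expression. Cho and Kim~\cite{CK} defined complex volumes of regions crossing the sphere at infinity by perturbing the metric, and they identified the imaginary part in Ushijima's setting with the area of the truncation.

\subsection{Volumes beyond the acute orthocentric case}

In this article we remove the hypotheses on the simplex from the theorem of~\cite{KS1}, and we determine how far a one-dimensional formula can reach. We begin with the simplest new case. Write $\omega_{d+1}=2\pi^{(d+1)/2}/\Gamma(\frac{d+1}2)$ for the area of the unit sphere in $\R^{d+1}$. Integrals $\int_0^{w\infty}$ are improper integrals along the ray through $w$.

\begin{theorem}[Volume of a regular truncated simplex]\label{thm:regular}
Let $d\ge3$, and let $T$ be the regular truncated $d$-simplex whose truncation faces have mutual distance $\ell\ge0$. Put $\lambda=\cosh\ell/(d\cosh\ell-1)$ and
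\[
W=\frac{\omega_{d+1}}{\ii^d\sqrt{2\pi}}\int_0^{(1-\ii)\infty}\Big(\Phi^{d+1}(\ii\sqrt\lambda\,z)+\Phi^{d+1}(-\ii\sqrt\lambda\,z)\Big)\eee^{-z^2/2}\,\dd z .
\]
Then $\Vol_d(T)=\Re W$, and the truncation faces have total $(d-1)$-volume $-\frac{2\omega_d}{\omega_{d+1}}\Im W$.
\end{theorem}

The quotient of these two numbers is the constant in Miyamoto's volume bound for manifolds with geodesic boundary~\cite{Miy}. Our general results are stated in Section~\ref{sec:main} and may be summarized as follows.
\begin{itemize}[itemsep=0pt]
\item Theorem~\ref{thm:main} gives an $r$-fold integral for \emph{every} spherical, hyperbolic or truncated simplex.
\item Theorem~\ref{thm:ortho} gives a single integral for \emph{every} orthocentric simplex, in even and odd dimensions. The orthocentre may lie outside the simplex, at a vertex, or outside the hyperbolic space.
\item One would most like to have an equally short formula for all simplices. Theorem~\ref{thm:lower} shows that none exists with algebraic parameters: the number of single integrals has to grow at least like $(32/27)^d$. Theorem~\ref{thm:rank} shows that the number $r$ of integrations in Theorem~\ref{thm:main} cannot be lowered.
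\end{itemize}

\section{Notation and facts from hyperbolic and spherical geometry}

\paragraph{Basic notation.}
We write $\pos$ for the positive hull and use the convention $\sqrt{-a}=\ii\sqrt a$ for $a>0$. For a symmetric matrix $M$, let $M_I$ be the principal submatrix indexed by $I$ and let $M/I$ be the Schur complement of $M_I$. The relation $M\succeq M'$ means that $M-M'$ is positive semidefinite. We work in curvature $\pm1$; in curvature $\kappa\ne0$, all $d$-volumes are multiplied by $|\kappa|^{-d/2}$.

\paragraph{Minkowski space.}
Equip $\R^{d+1}$ with $B(x,y)=x_0y_0-x_1y_1-\dots-x_dy_d$. For a cone $C$ in the forward light cone $\{B(x,x)\ge0,\ x_0\ge0\}$, let $\Vol_d(C)$ be the hyperbolic volume of $\{y\in\BB^d:(1,y)\in C\}$. It is finite if $C$ is polyhedral and $d\ge2$, because simplices in the closed ball have finite volume~\cite{HM}.

\paragraph{Gram matrices.}
Let $v_0,\dots,v_d$ be a basis of $\R^{d+1}$ and put $b_{jk}=B(v_j,v_k)$. The inner facet normals $u_j$ of the cone $\pos(v_0,\dots,v_d)$ are determined by $-B(u_j,v_k)=\delta_{jk}$. The \emph{Gram matrix} of the cone is
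\[
G=\big(-B(u_j,u_k)\big)_{j,k=0}^d=-(b_{jk})^{-1}.
\]
The hyperplane of the $j$-th facet meets the hyperbolic space if and only if $G_{jj}>0$. If two facets meet at the dihedral angle $\alpha_{jk}$, then $G_{jk}=-\sqrt{G_{jj}G_{kk}}\cos\alpha_{jk}$. Rescaling the $v_j$ replaces $G$ by $RGR$ with a positive diagonal matrix $R$, and we allow any such normalization. For spherical simplices, $-B$ is replaced by the Euclidean scalar product $\langle\cdot,\cdot\rangle$.

\paragraph{The normal distribution function.}
We have $\Phi(-z)=1-\Phi(z)$ and
\[
1-\Phi(z)=\frac{\eee^{-z^2/2}}{\sqrt{2\pi}}\int_0^\infty\eee^{-zu-u^2/2}\,\dd u .
\]
Using this for $\Re z\ge0$, and integrating by parts twice for the second claim, we obtain
\begin{align}
|\Phi(z)|&\le1+\tfrac12|\eee^{-z^2/2}|, && z\in\CC,\label{eq:Phibound}\\
\Phi(z)&=\mathbf 1_{\{\Re z>0\}}-\frac{\eee^{-z^2/2}}{\sqrt{2\pi}\,z}+O(|z|^{-2}), && |z|\to\infty,\ \Re z^2\ge0.\label{eq:Phiasymp}
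\end{align}

\section{Main result}\label{sec:main}

\subsection{The setting: Generalized simplices}

\begin{definition}\label{def:gen}
Let $d\ge2$. A \emph{generalized hyperbolic simplex} is a cone $C=\pos(v_0,\dots,v_d)$, spanned by a basis, such that $G_{jj}>0$ for all $j$ and
\[
b_{jk}>0,\qquad b_{jk}^2\ge b_{jj}b_{kk}\qquad(j\ne k).
\]
The vertex $v_j$ is \emph{finite}, \emph{ideal} or \emph{hyperideal} according as $b_{jj}$ is positive, zero or negative. The associated \emph{truncated simplex} is $T=\{x\in C: B(x,v_j)\ge0\text{ for all }j\}$.
\end{definition}

Every simplex $[y_0,\dots,y_d]$ in the closed ball is of this kind, with $v_j=(1,y_j)$ and $T=C$. For a hyperideal vertex $v_j$, put $t_{jk}=b_{jk}/|b_{jj}|$ and $w_{jk}=v_k+t_{jk}v_j$. Define the \emph{truncation face} and the \emph{cap} at $v_j$ by
\[
T_j=\pos(w_{jk}:k\ne j),\qquad C_j=\pos(\{v_j\}\cup T_j).
\]

\begin{lemma}\label{lem:caps}
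The cone $C$ is the union of $T$ and the caps, and these pieces have disjoint interiors. After replacing $C$ by $-C$ if necessary, $T$ lies in the forward light cone. Each $T_j$ is a $(d-1)$-simplex of finite volume contained in $T\cap v_j^\perp$.
\end{lemma}

\begin{proof}
Let $x=\sum_kx_kv_k\in C$. If $v_j$ is not hyperideal, then $B(x,v_j)\ge0$. If it is, then $B(x,v_j)\le0$ is equivalent to $x_j\ge\sum_{k\ne j}t_{jk}x_k$, that is, to $x\in C_j$. Hence the pieces cover $C$, and $T\cap C_j\subseteq v_j^\perp$. An interior point of $C$ lying in two caps $C_j,C_k$ would satisfy $x_j>t_{jk}x_k>t_{jk}t_{kj}x_j$, contrary to $t_{jk}t_{kj}\ge1$.

For $x,y\in T$ we have $B(x,y)\ge0$. As $T$ contains no line, it lies in one half of the light cone. Finally, $B(w_{jk},v_j)=0$, $B(w_{jk},v_l)>0$ for $l\ne j,k$, and
\[
B(w_{jk},v_k)=B(w_{jk},w_{jk})=b_{kk}+b_{jk}^2/|b_{jj}|\ge0 .
\]
So $T_j\subseteq T\cap v_j^\perp$, and $T_j$ has finite volume if $d\ge3$. If $d=2$, the last inequality is strict, because the plane spanned by $v_j,v_k$ meets the hyperbolic space. Then $T_j$ is a compact segment.
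\end{proof}

We record the volume and the truncation faces in one number,
\begin{equation}\label{eq:W}
W(C)=\Vol_d(T)-\ii\,\frac{\omega_{d+1}}{2\omega_d}\sum_{j:\,b_{jj}<0}\Vol_{d-1}(T_j).
\end{equation}
Without hyperideal vertices, $W(C)$ is just the volume.

\subsection{Statement of the main result: Volume of an arbitrary simplex}

Every real symmetric matrix $G$ of size $d+1$ can be written as
\begin{equation}\label{eq:factor}
G=D+\Lambda S\Lambda^\top,\qquad D=\diag(D_0,\dots,D_d),\qquad S=\diag(s_1,\dots,s_r),
\end{equation}
with real $D_j$, signs $s_k=\pm1$ and a real $(d+1)\times r$ matrix $\Lambda=(\lambda_{jk})$. One can always take $r\le d$, by choosing all $D_j$ equal to an eigenvalue of $G$. Let $L_k$ be the line $(1+\ii s_k)\R$, oriented by increasing real part, and put
\begin{equation}\label{eq:F}
\cF(D,\Lambda,S)=\lim_{\eps\downarrow0}\frac1{(2\pi)^{r/2}}\int_{L_1\times\dots\times L_r}\prod_{j=0}^d\Phi\bigg(\frac{\sum_k\lambda_{jk}\sqrt{s_k}\,z_k}{\sqrt{D_j}}\bigg)\prod_{k=1}^r\eee^{-(z_k^2+\eps|z_k|^2)/2}\,\dd z_k .
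\end{equation}
Here and below, $\Phi(w/\sqrt0)$ stands for $\mathbf 1_{\{\Re w>0\}}$.

\begin{theorem}[Volume of an arbitrary simplex]\label{thm:main}
Let $d\ge2$, and let $C$ be a generalized hyperbolic simplex. For every decomposition~\eqref{eq:factor} of its Gram matrix, the limit~\eqref{eq:F} exists and
\[
W(C)=\frac{\omega_{d+1}}{\ii^d}\,\cF(D,\Lambda,S).
\]
Likewise, a spherical simplex with Gram matrix~\eqref{eq:factor} has volume $\omega_{d+1}\cF(D,\Lambda,S)$.
\end{theorem}

The altitude from $v_j$ is the projective line through $v_j$ and $u_j$. We therefore call a simplex \emph{orthocentric} if some $h\ne0$ lies in the span of $u_j$ and $v_j$ for every $j$. Nothing is assumed about the position of $h$.

\begin{theorem}[Volume of an orthocentric simplex]\label{thm:ortho}
Let $G$ be the Gram matrix of an orthocentric simplex, spherical or generalized hyperbolic. Then one of the following two cases occurs, and the number $\cF$ in Theorem~\ref{thm:main} is given by a convergent improper integral.
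\begin{itemize}
\item[(a)] $G=D+s\lambda\lambda^\top$ with $s=\pm1$ and $\lambda\in\R^{d+1}$. In this case,
\[
\cF=\frac1{\sqrt{2\pi}}\int_0^{(1+\ii s)\infty}\Bigg(\prod_{j=0}^d\Phi\bigg(\frac{\lambda_j\sqrt s\,z}{\sqrt{D_j}}\bigg)+\prod_{j=0}^d\Phi\bigg(-\frac{\lambda_j\sqrt s\,z}{\sqrt{D_j}}\bigg)\Bigg)\eee^{-z^2/2}\,\dd z .
\]
\item[(b)] After renumbering and normalizing, $G=\left(\begin{smallmatrix}1&g^\top\\ g&\Id\end{smallmatrix}\right)$ with $g\in\R^d$. In this case,
\[
\cF=\frac1{2^{d+1}}+\frac1{2\pi\ii}\int_0^{(1-\ii)\infty}\Bigg(\prod_{j=1}^d\Phi(\ii g_jz)-\prod_{j=1}^d\Phi(-\ii g_jz)\Bigg)\eee^{-z^2/2}\,\frac{\dd z}z .
\]
\end{itemize}
\end{theorem}

\begin{example}
The simplex of~\cite{KS1} with parameters $\tau_0,\dots,\tau_d$ in curvature $\kappa$ has Gram matrix $\delta_{jk}+\tau_j\tau_k(\kappa-\sigma)/\sigma^2$, where $\sigma=\sum_j\tau_j^2$. Thus \cite[Theorem~3.6]{KS1} corresponds to case~(a) with $D=\Id$, all $\lambda_j\geq 0$ and no hyperideal vertices. Case~(b) consists of the rectangular simplices, which are treated in~\cite{KS3} for even $d$ and without truncation.
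\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
For $1/d<\lambda\le1/(d-1)$, the matrix $G_{jk}=\delta_{jk}-\lambda$ has exactly one negative eigenvalue and $d$ positive ones. Inverting it gives
\[
b_{jk}=\frac{\lambda}{(d+1)\lambda-1}\quad(j\ne k),\qquad b_{jj}=\frac{1-d\lambda}{(d+1)\lambda-1}<0 .
\]
Definition~\ref{def:gen} is satisfied, and $\cosh\ell=b_{jk}/|b_{jj}|=\lambda/(d\lambda-1)$. Now apply Theorem~\ref{thm:main} and Theorem~\ref{thm:ortho}(a) with $D=\Id$, $s=-1$ and $\lambda_j=\sqrt\lambda$.
\end{proof}

\subsection{Optimality}

A real-analytic function $U\to\CC$ on an open ball $U\subseteq\R^m$ is called \emph{algebraic} if it satisfies a nontrivial polynomial equation whose coefficients are polynomials in the coordinates.

\begin{definition}
A function $f$ on $U$ is of \emph{type $(N,p)$} if
\[
f=\sum_{\nu=1}^Nc_\nu\cdot(F_\nu\circ a_\nu),
\]
where the $c_\nu$ are algebraic, each $a_\nu:U\to\R^{m_\nu}$ has algebraic components and a Jacobian of rank at most $p$, and each $F_\nu:a_\nu(U)\to\CC$ is an arbitrary continuous function.
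\end{definition}

We shall see in Propositions~\ref{prop:cont} and~\ref{prop:factor} that $\cF(D,\Lambda,S)$ is continuous wherever $G$ has no zero on its diagonal. By rescaling, we may assume that $D_j\in\{0,\pm1\}$. Hence a sum of $N$ integrals~\eqref{eq:F} with algebraic coefficients and parameters is locally of type $(N,(d+1)r)$. In particular, a sum of $N$ integrals of the kind used in~\cite{KS1} is locally of type $(N,d+1)$.

\begin{theorem}[No short formula for general simplices]\label{thm:lower}
Let $d\ge3$ and $n=d+1$. Let $U$ be an open ball in the space of real symmetric matrices which consists of Gram matrices of compact hyperbolic $d$-simplices. If the volume is of type $(N,p)$ on $U$, then
\begin{equation}\label{eq:lower}
N\ge\binom n{2k}\Big/\binom{p+k}k\qquad\text{for all }1\le k\le\frac{d-1}2 .
\end{equation}
In particular, $N\ge c\,(32/27)^n$ if $p=n$, with an absolute constant $c>0$. Moreover, $N\ge\exp\lfloor n^2/(60p)\rfloor$ for every $p\ge n$.
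\end{theorem}

So a formula with polynomially many terms requires $r$-fold integrals with $r$ at least of order $d/\log d$. For a single term, the value of $r$ in Theorem~\ref{thm:main} is exactly the right one.

\begin{theorem}[The number of integrations is minimal]\label{thm:rank}
Let $2\le r\le d$ and $\binom{d+3-r}2>d+1$, and put $S=\diag(-1,1,\dots,1)$. Let $U$ be an open ball of $(d+1)\times r$ matrices $\Lambda$ for which $\Id+\Lambda S\Lambda^\top$ is the Gram matrix of a compact hyperbolic simplex. Then its volume is not of the form $c\cdot\cF(D',\Lambda',S')$ with $c,D',\Lambda'$ algebraic on $U$, where $\Lambda'$ has fewer than $r$ columns and $D'+\Lambda'S'\Lambda'^\top$ has no zero on its diagonal.
\end{theorem}

Such balls exist, for instance near regular simplices. The restriction on $r$ says that matrices~\eqref{eq:factor} with $r-1$ columns have too few parameters to fill an open set.

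\begin{remark}
We do not know whether the volume of a general simplex is a finite, necessarily exponentially long, sum of one-dimensional integrals of the above kind. An argument that allows arbitrary $F_\nu$ cannot exclude this, since every simplex is a signed sum of finitely many orthoschemes, each depending on $d$ parameters.
\end{remark}

\section{Proof of the main result}

\subsection{Outline of the proof}

In~\cite{KS1}, a Gaussian probability is continued analytically in the curvature. Here we continue it in the whole covariance matrix.
\begin{enumerate}[itemsep=0pt,label=(\arabic*)]
\item The Gaussian orthant probability $\cP$ extends continuously to purely imaginary covariance matrices (Section~\ref{sec:orthant}).
\item Its value at $-\ii G$ is $\ii^dW(C)/\omega_{d+1}$ (Section~\ref{sec:geom}). The regularization used here is a Gaussian counterpart of that in~\cite{CK}.
\item The same value equals $\cF(D,\Lambda,S)$ (Section~\ref{sec:factor}). This starts from the classical conditioning on common factors; see~\cite{CD}.
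\item For orthocentric simplices, the damping in~\eqref{eq:F} can be removed (Section~\ref{sec:ortho}).
\end{enumerate}

\subsection{Orthant probabilities with complex covariance}\label{sec:orthant}

Let $\cH_n$ be the convex set of complex symmetric $n\times n$ matrices with positive definite real part. Let $\cH_n^*$ be the set of complex symmetric matrices with $\Re\Sigma\succeq0$ and all $\Sigma_{jj}\ne0$. Since $\Re(z^*\Sigma z)=z^*(\Re\Sigma)z$ for $z\in\CC^n$, the set $\cH_n$ is closed under inversion. For $\Sigma\in\cH_n$ define
\[
\cP(\Sigma)=\frac{\int_{[0,\infty)^n}\exp(-\frac12x^\top\Sigma^{-1}x)\,\dd x}{\int_{\R^n}\exp(-\frac12x^\top\Sigma^{-1}x)\,\dd x},
\]
with $\cP=1$ for $n=0$. The denominator is a square root of $(2\pi)^n\det\Sigma$, so $\cP$ is holomorphic. For real $\Sigma$, it is the probability that a centred Gaussian vector $X$ with covariance $\Sigma$ has nonnegative coordinates. Holomorphic identities that hold for real matrices persist on $\cH_n$. In particular, $\cP$ is multiplicative on block-diagonal matrices, and $\cP(R\Sigma R)=\cP(\Sigma)$ for positive diagonal $R$.

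\begin{lemma}\label{lem:log}
If $\Re\Sigma\succeq t\,\Id$ with $t>0$ and $\|\Sigma\|\le M$, then $|\cP(\Sigma)|\le c_n(1+\log(M/t))^n$.
\end{lemma}

\begin{proof}
By scaling, let $t=1\le M$. For $I\subseteq\{1,\dots,n\}$ and $\xi\in\R^I$ put
\[
f_I(\xi)=(2\ii)^{-|I|}\sum_{\sigma\in\{\pm1\}^I}\Big(\prod_{j\in I}\sigma_j\Big)\exp\Big(-\frac12\sum_{j,k\in I}\Sigma_{jk}\sigma_j\sigma_k\xi_j\xi_k\Big).
\]
This function is odd in each variable. Its derivatives of order $q\le n$ are bounded by $c_nM^q\eee^{-\|\xi\|^2/4}$. Given $\xi$ with positive coordinates, integrate the mixed derivative with respect to those variables for which $\xi_j\le1/M$. With a new constant $c_n$, this yields
\begin{equation}\label{eq:fI}
|f_I(\xi)|\le c_n\prod_{j\in I}\min(M\xi_j,1)\,\eee^{-\xi_j^2/4}.
\end{equation}
For real $\Sigma$ we have $f_I(\xi)=\mathbb E\prod_{j\in I}\sin(\xi_jX_j)$. Expand $\prod_j\frac12(1+\sgn X_j)$ and use the boundedly convergent integral $\sgn x=\frac2\pi\int_0^\infty\sin(\xi x)\,\dd\xi/\xi$ to get
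\[
\cP(\Sigma)=2^{-n}\sum_I\Big(\frac2\pi\Big)^{|I|}\int_{(0,\infty)^I}f_I(\xi)\prod_{j\in I}\frac{\dd\xi_j}{\xi_j}.
\]
By~\eqref{eq:fI} and scaling, the right-hand side converges locally uniformly on $\cH_n$, so the identity holds there. Inserting~\eqref{eq:fI} proves the lemma.
\end{proof}

The next result lets us treat ideal and hyperideal vertices without case distinctions. It is a complex analogue of the continuity theorem of Luo~\cite{Luo} for volumes of degenerating simplices.

\begin{proposition}\label{prop:cont}
The function $\cP$ extends continuously to $\cH_n^*$.
\end{proposition}

\begin{proof}
Plackett's identity~\cite{Pla} states that, for real positive definite $\Sigma$ and $j\ne k$,
\[
\frac{\partial\cP}{\partial\Sigma_{jk}}=\frac{\cP(\Sigma/\{j,k\})}{2\pi\sqrt{\det\Sigma_{\{j,k\}}}},
\]
where $\Sigma_{jk}=\Sigma_{kj}$ counts as one variable. Invariance under diagonal scaling gives $2\Sigma_{jj}\,\partial\cP/\partial\Sigma_{jj}=-\sum_{k\ne j}\Sigma_{jk}\,\partial\cP/\partial\Sigma_{jk}$. Both identities extend to $\cH_n$. Thus, for $\Sigma\in\cH_n^*$, $t>0$ and $\Sigma^t=\Sigma+t\,\Id$,
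\begin{equation}\label{eq:ddt}
\frac{\dd}{\dd t}\cP(\Sigma^t)=-\frac1{4\pi}\sum_{j<k}\Big(\frac{\Sigma_{jk}}{\Sigma_{jj}+t}+\frac{\Sigma_{jk}}{\Sigma_{kk}+t}\Big)\frac{\cP(\Sigma^t/\{j,k\})}{\sqrt{\det\Sigma^t_{\{j,k\}}}}.
\end{equation}

Every Schur complement satisfies $\Re(\Sigma^t/I)\succeq t\,\Id$. Indeed, extend $y\in\CC^{I^c}$ to the vector $z$ for which $\Sigma^tz$ vanishes on $I$. Then $y^*(\Sigma^t/I)y=z^*\Sigma^tz$, whose real part is at least $t\|y\|^2$. Also, $\|\Sigma^t/I\|\le\|\Sigma^t\|+\|\Sigma^t\|^2/t$.

Now let $\Sigma$ range over a compact subset of $\cH_n^*$, and let $0<t\le1$. Then $|\Sigma_{jj}+t|\ge|\Sigma_{jj}|\ge c>0$. The determinant in~\eqref{eq:ddt} is $\Sigma_{jj}+t$ times a scalar Schur complement, so its modulus is at least $ct$. By Lemma~\ref{lem:log}, the right-hand side of~\eqref{eq:ddt} is uniformly $O\big(t^{-1/2}(1+\log\frac1t)^n\big)$, which is integrable at $0$. Hence $\cP(\Sigma^t)$ converges as $t\downarrow0$, uniformly on compact subsets of $\cH_n^*$. The limit is the required extension.
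\end{proof}

\subsection{Geometric meaning of the boundary values}\label{sec:geom}

\begin{proposition}\label{prop:geom}
A generalized hyperbolic simplex $C$ satisfies $\cP(-\ii G)=\ii^dW(C)/\omega_{d+1}$. A spherical simplex has volume $\omega_{d+1}\cP(-\ii G)$.
\end{proposition}

\begin{proof}
In the spherical case, the volume is $\omega_{d+1}\cP(G)$ by rotational invariance of the standard Gaussian measure. The identity $\cP(\tau G)=\cP(G)$ extends from $\tau>0$ to $\Re\tau>0$, and by Proposition~\ref{prop:cont} to $\tau=-\ii$.

For the hyperbolic case, let $\mu_\eps$ be the complex measure on $\R^{d+1}$ of total mass $1$ whose density is proportional to $\exp\big(\frac12(\ii B(x,x)-\eps\|x\|^2)\big)$. Put $n=d+1$. The first two steps hold for all $d\ge1$.

\smallskip\noindent
\emph{Step 1: Simplicial cones.}
Let $K$ be spanned by the columns of an invertible matrix $M$, and suppose that its Gram matrix $G_K$ has no zero on the diagonal. The substitution $x=My$ and Proposition~\ref{prop:cont} give
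\begin{equation}\label{eq:step1}
\mu_\eps(K)=\cP\big((\eps M^\top M+\ii G_K^{-1})^{-1}\big)\longrightarrow\cP(-\ii G_K)\qquad(\eps\downarrow0).
\end{equation}

\noindent
\emph{Step 2: Cones inside the light cone.}
Let $K$ be a polyhedral cone of finite volume in the forward light cone, and let $K'=\{y\in\BB^d:(1,y)\in K\}$. Substituting $x=t(1,y)$ and integrating over $t>0$, we find
\[
\mu_\eps(K)=\frac{(\eps-\ii)^{1/2}(\eps+\ii)^{d/2}}{\omega_{d+1}}\int_{K'}\big(\eps(1+\|y\|^2)-\ii(1-\|y\|^2)\big)^{-n/2}\,\dd y,
\]
with principal branches. The integrand is dominated by $(1-\|y\|^2)^{-n/2}$. The limiting phase is $\eee^{-\ii\pi/4}\eee^{\ii\pi d/4}\eee^{\ii\pi n/4}=\ii^d$, so
\begin{equation}\label{eq:step2}
\mu_\eps(K)\longrightarrow\ii^d\Vol_d(K)/\omega_{d+1}.
\end{equation}

\noindent
\emph{Step 3: Caps.}
Let $v_j$ be hyperideal. The matrix $(B(w_{jk},w_{jl}))_{k,l\ne j}$ is the Schur complement of $b_{jj}$ in $(b_{kl})$. Hence the Gram matrix of $T_j$ in the Minkowski space $v_j^\perp$ is the matrix $G^{(j)}$ obtained from $G$ by deleting row and column $j$. The Gram matrix of $C_j$ is block-diagonal with blocks $1/|b_{jj}|$ and $G^{(j)}$. Apply~\eqref{eq:step1} to $C_j$, and then apply \eqref{eq:step1} and~\eqref{eq:step2} to $T_j$ in dimension $d-1$. This gives
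\[
\lim_{\eps\downarrow0}\mu_\eps(C_j)=\tfrac12\cP(-\ii G^{(j)})=\frac{\ii^{d-1}\Vol_{d-1}(T_j)}{2\omega_d}.
\]
By Lemma~\ref{lem:caps}, $\mu_\eps(C)=\mu_\eps(T)+\sum_j\mu_\eps(C_j)$. Let $\eps\downarrow0$, using~\eqref{eq:step1} for $C$ and~\eqref{eq:step2} for $T$, and compare with~\eqref{eq:W}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:factor}

In view of Proposition~\ref{prop:geom}, it remains to prove the following.

\begin{proposition}\label{prop:factor}
Let $G$ be any real matrix of the form~\eqref{eq:factor} with no zero on its diagonal. Then the limit~\eqref{eq:F} exists and equals $\cP(-\ii G)$.
\end{proposition}

\begin{proof}
Let $\Lambda_j$ be the $j$-th row of $\Lambda$. For diagonal matrices $E$ and $Q$ whose entries $E_j$, $Q_k$ have positive real parts, we claim that
\begin{equation}\label{eq:cond}
\cP(E+\Lambda Q^{-1}\Lambda^\top)=\prod_{k=1}^r\Big(\frac{Q_k}{2\pi}\Big)^{1/2}\int_{\R^r}\prod_{j=0}^d\Phi\bigg(\frac{\langle\Lambda_j,x\rangle}{E_j^{1/2}}\bigg)\eee^{-\frac12\sum_kQ_kx_k^2}\,\dd x .
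\end{equation}
For positive entries, write $X_j=\langle\Lambda_j,Y\rangle+E_j^{1/2}\xi_j$, where $Y$ is centred Gaussian with covariance $Q^{-1}$ and the $\xi_j$ are independent standard normal variables, independent of $Y$. Conditioning on $Y$ gives~\eqref{eq:cond}. For complex entries, each factor $\Phi$ is bounded by $3/2$, by~\eqref{eq:Phibound}. So both sides are holomorphic, and the claim follows.

Take $E_j=\delta-\ii D_j$ and $Q_k=\eps+\ii s_k$, and let $\delta\downarrow0$ with a small $\eps>0$ fixed. For almost every $x$, the $j$-th factor tends to $\Phi(\eee^{\ii\pi/4}\langle\Lambda_j,x\rangle/\sqrt{D_j})$. This includes the case $D_j=0$, in which $\Lambda_j\ne0$. By dominated convergence and Proposition~\ref{prop:cont}, formula~\eqref{eq:cond} passes to the limit, with left-hand side $\cP(-\ii D+\Lambda Q^{-1}\Lambda^\top)$.

Substitute $z_k=\eee^{\ii\pi s_k/4}x_k$, so that $z_k^2=\ii s_kx_k^2$ and $\sqrt{s_k}\,z_k=\eee^{\ii\pi/4}x_k$. The right-hand side becomes the expression under the limit in~\eqref{eq:F}, multiplied by $\prod_kQ_k^{1/2}\eee^{-\ii\pi s_k/4}$. As $\eps\downarrow0$, this product tends to $1$ and $Q^{-1}\to-\ii S$. The left-hand side therefore tends to $\cP(-\ii G)$, again by Proposition~\ref{prop:cont}.
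\end{proof}

\subsection{Proof of Theorem~\ref{thm:ortho}}\label{sec:ortho}

\emph{The two cases.}
Write $h=\alpha_ju_j+\beta_jv_j$ for every $j$, and put $h_k=-B(h,u_k)$, with $\langle\cdot,\cdot\rangle$ in place of $-B$ in the spherical case. Then
\[
h_k=\alpha_jG_{jk}\qquad(j\ne k).
\]
Suppose that all $\alpha_j\ne0$. Then $\alpha_jh_j=\alpha_j\alpha_kG_{jk}=\alpha_kh_k$ has a common value $\gamma$, which is nonzero because $h\ne0$. Hence $G_{jk}=h_jh_k/\gamma$ for $j\ne k$, and we are in case~(a). Suppose instead that $\alpha_0=0$. Then $h_k=0$ for all $k\ne0$, so $0\ne h_0=\alpha_kG_{0k}$ and $\alpha_k\ne0$. It follows that $G_{kl}=0$ for distinct $k,l\ne0$, and we are in case~(b).

We shall use the Abelian theorem: if $f$ is locally integrable on $[0,\infty)$ and $\int_0^\infty f$ converges as an improper integral, then $\int_0^\infty f(x)\eee^{-\eps x^2/2}\,\dd x\to\int_0^\infty f$ as $\eps\downarrow0$. We also use that $\int_1^\infty\eee^{\ii ax^2}\dd x$ and $\int_1^\infty\eee^{\ii ax^2}\dd x/x$ converge for real $a\ne0$.

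\medskip\noindent
\emph{Case (a).}
Split the line in~\eqref{eq:F} at $0$. By the Abelian theorem, it suffices to show that the stated integral converges. Put $z=\eee^{\ii\pi s/4}x$ with $x>0$. Factors with $\lambda_jD_j=0$ are constant. By~\eqref{eq:Phiasymp}, up to an error $O(x^{-2})$, the integrand is a linear combination of $\eee^{-\ii sx^2/2}$ and the functions
\[
x^{-1}\exp\Big(-\frac{\ii x^2}2\Big(s+\frac{\lambda_j^2}{D_j}\Big)\Big),\qquad\lambda_jD_j\ne0 .
\]
Since $s+\lambda_j^2/D_j=sG_{jj}/D_j\ne0$, the integral converges.

\medskip\noindent
\emph{Case (b).}
For $\tau,\sigma>0$ and independent standard normal $\xi_0,\dots,\xi_d$, let $\Sigma(\tau,\sigma)$ be the covariance matrix of
\[
X_0=\sqrt\sigma\,\xi_0+\sqrt\tau\sum_{j=1}^dg_j\xi_j,\qquad X_j=\sqrt\tau\,\xi_j\quad(1\le j\le d).
\]
It is linear in $(\tau,\sigma)$. Put $\psi(w)=\mathbb E[\mathbf 1_{\{\xi_1>0\}}\eee^{\ii w\xi_1}]=\eee^{-w^2/2}\Phi(\ii w)$. Inserting the integral for $\sgn X_0$ from the proof of Lemma~\ref{lem:log} gives
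\[
\cP(\Sigma(\tau,\sigma))=\frac1{2^{d+1}}+\frac1{2\pi\ii}\int_0^\infty\Big(\prod_{j=1}^d\psi(g_j\tau^{1/2}x)-\prod_{j=1}^d\psi(-g_j\tau^{1/2}x)\Big)\eee^{-\sigma x^2/2}\,\frac{\dd x}x .
\]
By~\eqref{eq:Phibound}, $|\psi(w)|\le3/2$ whenever $\Re w^2\ge0$. The bracket is $O(x)$ near $0$, locally uniformly in $\tau$. So the identity extends to $\Re\tau>0$ and $\Re\sigma>0$, and then, by dominated convergence and Proposition~\ref{prop:cont}, to $\tau=-\ii$.

Choose $\sigma=\eps-\ii(1-\|g\|^2)$, so that $\Sigma(-\ii,\sigma)\to-\ii G$ as $\eps\downarrow0$. With $z=\eee^{-\ii\pi/4}x$, we obtain the integral stated in~(b), with the additional factor $\eee^{-\eps x^2/2}$. By~\eqref{eq:Phiasymp}, the undamped integrand is a multiple of $\eee^{\ii x^2/2}/x$ up to $O(x^{-2})$. The Abelian theorem and Proposition~\ref{prop:factor} finish the proof. \qed

\section{Proof of the optimality results}

We count linearly independent partial derivatives, a device borrowed from arithmetic circuit complexity~\cite{NW}. A function of type $(N,p)$ has few of them. The derivatives of the volume, on the other hand, produce the volumes of faces, and these turn out to be independent.

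For an open ball $U\subseteq\R^m$ with coordinates $t=(t_1,\dots,t_m)$, let $\mathbb K$ be the field of fractions of the ring of algebraic functions on $U$. It is algebraic over $\CC(t)$ and closed under differentiation, and its constants are $\CC$.

\subsection{Derivatives of superpositions}

\begin{lemma}\label{lem:count}
Let $f$ be real-analytic and of type $(N,p)$. After $U$ is replaced by a smaller ball, the derivatives of $f$ of orders $0,\dots,k$ span a space of dimension at most $N\binom{p+k}k$ over $\mathbb K$.
\end{lemma}

\begin{proof}
Shrink $U$ so that each $a_\nu$ has constant rank $q_\nu\le p$. Shrinking further, we can complete $q_\nu$ components of $a_\nu$ by some of the $t_i$ to algebraic coordinates $y_1,\dots,y_m$ in which $a_\nu$ depends only on $y_1,\dots,y_{q_\nu}$. The continuous function $F_\nu\circ a_\nu$ then depends only on these variables. It therefore has at most $\binom{p+k}k$ distinct nonzero distributional $y$-derivatives of order at most $k$.

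By the chain and product rules, every $t$-derivative of $f$ of order at most $k$ is a combination of these $N\binom{p+k}k$ distributions with algebraic coefficients. Algebraic functions on $U$ form an integral domain. Hence any larger number of such combinations satisfies a nontrivial linear relation with algebraic coefficients.
\end{proof}

\subsection{Linear independence of the face volumes}

Let $G(t)$ be either the general symmetric matrix, with its entries as coordinates $t$, or the matrix $\Id+\Lambda S\Lambda^\top$ of Theorem~\ref{thm:rank}, with $t=\Lambda$. In both cases, a polynomial substitution $t=t(\lambda)$ turns $G(t)$ into $\Id-\lambda\lambda^\top$, where $\lambda\in\R^{d+1}$. Let $U$ be any ball on which $G(t)$ is the Gram matrix of a compact hyperbolic simplex.

In this subsection, $I$ and $J$ denote subsets of $\{0,\dots,d\}$ of even size. For $|I|\le d-1$, let $V_I$ be the volume of the $(d-|I|)$-dimensional face in which the facets indexed by $I$ intersect. Its Gram matrix is $G/I$. Put $V_J=1$ for $|J|\ge d$.

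Schl\"afli's formula~\cite{Mil} states that a compact hyperbolic simplex of dimension $q\ge2$ satisfies $\dd\Vol=-\frac1{q-1}\sum_F\Vol(F)\,\dd\alpha_F$. The sum runs over the faces of codimension two, $\alpha_F$ is the dihedral angle at $F$, and points have volume $1$. Consequently,
\begin{equation}\label{eq:schlafli}
\dd V_I=\sum_{J\supset I,\ |J|=|I|+2}V_J\,\eta_{I,J}\qquad(|I|\le d-1),
\end{equation}
where $\eta_{I,J}$ is a nonzero constant multiple of $\dd\theta_{I,J}$. Here $\theta_{I,J}$ is a dihedral angle of the face $I$ if $|I|\le d-2$, and it is the length of the edge $I$ if $|I|=d-1$.

\begin{lemma}\label{lem:forms}
The forms $\eta_{I,J}$ have coefficients in $\mathbb K$. No nontrivial $\CC$-linear combination of them equals $\dd b$ with $b\in\mathbb K$.
\end{lemma}

\begin{proof}
Let $J=I\cup\{j,k\}$, $H=G/I$ and $m_I=\det G_I$, with $m_\varnothing=1$. Then $H_{jj}H_{kk}-H_{jk}^2=m_J/m_I$. The cotangent of $\theta_{I,J}$, or its hyperbolic cotangent in the case of an edge, is
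\[
\varphi_{I,J}=-H_{jk}\big/\sqrt{|m_J/m_I|}.
\]
So $\varphi_{I,J}$ is a rational function times $\sqrt{m_Im_J}$, and $\eta_{I,J}$ is a rational $1$-form times $\sqrt{m_Im_J}$.

Substitute $t=t(\lambda)$. Then $m_I$ becomes $1-\sum_{i\in I}\lambda_i^2$. For nonempty even sets $I$, these polynomials are irreducible and pairwise non-proportional. Moreover, $H_{jk}$ becomes $-\lambda_j\lambda_k/m_I\ne0$. A polynomial which is a square in $\CC(t)$ remains a square after the substitution. Hence the products $m_Im_J$ lie in distinct nontrivial square classes of $\CC(t)$. In particular, each $\varphi_{I,J}$ is nonconstant.

Suppose that $\sum c_{I,J}\eta_{I,J}=\dd b$. Let $\mathbb L\subseteq\mathbb K$ be the field generated over $\CC(t)$ by all $\sqrt{m_Im_J}$. Traces and Galois automorphisms commute with differentiation. Taking the normalized trace from $\mathbb L(b)$ to $\mathbb L$, we may assume that $b\in\mathbb L$. The forms $\eta_{I,J}$ belong to distinct characters of the Galois group of $\mathbb L$ over $\CC(t)$. Projecting onto these characters shows that each $c_{I,J}\eta_{I,J}$ is the differential of an element of $\mathbb L$. If $c_{I,J}\ne0$, then $\theta_{I,J}$ is algebraic and nonconstant, and so is its cotangent or hyperbolic cotangent. This contradicts the transcendence of the exponential function.
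\end{proof}

The following argument is of the classical Liouville--Ostrowski type.

\begin{proposition}\label{prop:indep}
The functions $1$ and $V_I$, with $|I|\le d-1$ even, are linearly independent over $\mathbb K$.
\end{proposition}

\begin{proof}
For even $q\le d-1$, let $\mathcal W_q$ be the $\mathbb K$-span of $1$ and all $V_J$ with $|J|>q$. By~\eqref{eq:schlafli}, $\mathcal W_q$ is closed under differentiation and contains the first derivatives of every $V_I$ with $|I|=q$. We show by downward induction on $q$ that these $V_I$ are independent modulo $\mathcal W_q$.

Otherwise, choose a relation $\sum_{|I|=q}c_IV_I=w\in\mathcal W_q$ with as few nonzero $c_I\in\mathbb K$ as possible, one of them equal to $1$. Differentiating gives $\sum_I(\partial_ic_I)V_I\in\mathcal W_q$, which has fewer terms. Hence all $c_I$ are constant.

If $q+2>d-1$, then $w\in\mathbb K$, and~\eqref{eq:schlafli} gives $\sum_{I,J}c_I\eta_{I,J}=\dd w$. This contradicts Lemma~\ref{lem:forms}. If $q+2\le d-1$, write $w=\sum_{|J|=q+2}b_JV_J+w'$ with $b_J\in\mathbb K$ and $w'\in\mathcal W_{q+2}$. Differentiate and compare the coefficients of $V_J$ modulo $\mathcal W_{q+2}$, as the induction hypothesis permits. We obtain $\sum_{I\subset J}c_I\eta_{I,J}=\dd b_J$ for every $J$. Choosing $J$ to contain some $I$ with $c_I\ne0$ again contradicts Lemma~\ref{lem:forms}.
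\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $|I|\le d-3$ be even, and let $j,l\notin I$ be distinct. Varying $G_{jl}$ changes only the entry $(j,l)$ of $G/I$, and hence only one dihedral angle of the face $I$. By~\eqref{eq:schlafli},
\[
\frac{\partial V_I}{\partial G_{jl}}=\rho\,V_{I\cup\{j,l\}},
\]
where $\rho\ne0$ is an algebraic function of the submatrix $G_{I\cup\{j,l\}}$ alone. Split a set $J$ of size $2k\le d-1$ into pairs, and differentiate the volume $V_\varnothing$ once for each pair. The result is a nonzero algebraic multiple of $V_J$. By Proposition~\ref{prop:indep}, these $\binom n{2k}$ derivatives are independent over $\mathbb K$ on every ball in $U$. Lemma~\ref{lem:count} now gives~\eqref{eq:lower}.

For $p=n$, take $k=\lfloor n/8\rfloor$. By Stirling's formula, up to bounded factors,
\[
\binom n{2k}\asymp n^{-1/2}\Big(\frac4{3^{3/4}}\Big)^n,\qquad\binom{n+k}k\asymp n^{-1/2}\Big(\frac{9^{9/8}}8\Big)^n ,
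\]
and the quotient of the two bases is $32/27$. For $p\ge n$, take $k=\lfloor n^2/(60p)\rfloor$. We may assume that $k\ge1$, and then $k\le p$ and $2k\le d-1$. The bounds $\binom n{2k}\ge(n/(2k))^{2k}$ and $\binom{p+k}k\le(2\eee p/k)^k$ give $N\ge(n^2/(8\eee pk))^k\ge\eee^k$, since $8\eee^2<60$. \qed

\subsection{Proof of Theorem~\ref{thm:rank}}

Let $n=d+1$. Let $X_r$ be the Zariski closure of the set of complex matrices $D+\Lambda\Lambda^\top$, with $D$ diagonal and $\Lambda$ of size $n\times r$. This variety is irreducible and invariant under diagonal scaling. Its slices with prescribed nonzero diagonal therefore have dimension $\delta_r=\dim X_r-n$.

Symmetric matrices of rank at most $r-1$ have codimension $\binom{n-r+2}2>n$. So $X_{r-1}$ is a proper subvariety of the space of symmetric matrices. If $X_r$ were equal to $X_{r-1}$, it would be stable under adding any $\lambda\lambda^\top$, and it would be the whole space. Hence $\delta_r>\delta_{r-1}$.

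The diagonal rescalings of the matrices $\Id+\Lambda S\Lambda^\top$, $\Lambda\in U$, are Zariski dense in $X_r$. Thus the map from $\Lambda$ to the dihedral angles has generic rank $\delta_r$. The hypothesis on $r$ forces $d\ge3$. By~\eqref{eq:schlafli} and Proposition~\ref{prop:indep}, the volume and its first derivatives span a space of dimension $\delta_r+1$ over $\mathbb K$, on every ball in $U$.

Suppose that the volume equals $c\cdot\cF(D',\Lambda',S')$ as in the statement, and put $G'=D'+\Lambda'S'\Lambda'^\top$. By Propositions~\ref{prop:cont} and~\ref{prop:factor}, $\cF(D',\Lambda',S')=\cP(-\ii G')$ is a continuous function of the normalized matrix $\big(G'_{jk}/\sqrt{|G'_{jj}G'_{kk}|}\big)$. This matrix depends algebraically on $\Lambda$ and ranges in a slice of $X_{r-1}$. So the volume is of type $(1,\delta_{r-1})$. Lemma~\ref{lem:count} with $k=1$ gives $\delta_r+1\le\delta_{r-1}+1$, a contradiction. \qed

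\end{document}
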